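\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb, amsmath, cite}

\newcommand{\na}{{\sf a}}
\newcommand{\nb}{{\sf b}}
\newcommand{\nr}{{\sf r}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bLa}{\boldsymbol{\Lambda}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mm}{\mathsf{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks[1]
\begin{document}
\title{Feedback Restores the Missing One-Half in Gaussian Computation and Bi-Directional Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two terminals transmit simultaneously to a relay at signal-to-noise ratio $P$, lattice codes let the relay decode the sum of their messages at rate $\frac12\log(\frac12+P)$. The cut-set bound is $\frac12\log(1+P)$. Output feedback is known to raise the constant $\frac12$ to at least $\frac34$.

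We show that feedback closes the gap completely. The computation capacity of the two-user Gaussian multiple-access channel with feedback equals the cut-set bound for all powers, and feedback to one terminal suffices.

On the bi-directional relay channel, the same scheme approaches the cut-set bound as soon as one of the two downlinks is strong. The other downlink needs no spare capacity. This gives the capacity region when one downlink is noiseless. We also prove that non-adaptive terminals cannot match this performance. Adaptation can therefore strictly enlarge the capacity region of the Gaussian bi-directional relay channel, at every uplink signal-to-noise ratio, and interleaved phases can strictly outperform contiguous ones.
\end{abstract}

\section{Introduction}

Suppose that two terminals, $\na$ and $\nb$, each hold a message for the other and are served by a common relay $\nr$. In the multiple access broadcast (MABC) protocol of Kim, Mitran and Tarokh \cite{KMT}, the terminals transmit together in a first phase and the relay broadcasts in a second. If the relay must decode both messages, the capacity region of this protocol is known \cite{KMT,OSBB}. Two questions were left open in \cite{KMT}. The first is whether the cut-set bound can be reached once the decoding requirement is dropped. The second, raised in a footnote, is whether anything is gained by interleaving the phases, so that the terminals can react to the relay.

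On Gaussian channels, the first question comes down to a missing one-half. If each terminal reaches the relay at signal-to-noise ratio (SNR) $P$, the cut-set bound is $\frac12\log(1+P)$. Nested lattice codes deliver a modulo sum of the messages to the relay at rate $\frac12\log(\frac12+P)$ \cite{WNPS,NCL,NG}. Compress-and-forward \cite{RW} can approach the bound, but it forwards the relay's noise and so needs spare capacity on both downlinks.

Less is known about the second question. Adaptation is useless on the Gaussian two-way channel without a relay \cite{Han} and on several other two-way networks \cite{CD}. It does help on a discrete two-way relay channel \cite{FY}, and feedback helps in a computation problem with two receivers \cite{SGG}. The work closest to ours is that of Ordentlich, Erez and Nazer \cite{OEN}. They gave both terminals noiseless feedback, extended the Cover--Leung scheme \cite{CL}, and computed the modulo sum at a rate greater than $\frac12\log(\frac34+P)$.

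We obtain the full rate $\frac12\log(1+P)$, and thereby determine the computation capacity with feedback (Theorem~\ref{thm:comp}). We then carry the feedback over the downlink to one terminal, which gives an inner bound for bi-directional relaying with interleaved phases (Theorem~\ref{thm:inner}). It meets the cut-set bound in the limit where that one downlink is strong. An outer bound for non-adaptive terminals (Theorem~\ref{thm:outer}) shows that the gain is genuine. The gain persists in the reciprocal, equal-power model of \cite{KMT} (Corollary~\ref{cor:recip}).

The scheme gives the terminals different jobs. Terminal $\na$ sends $B$ ordinary codewords. After each one, terminal $\nb$ decodes it from the feedback, subtracts it, and so learns the relay's noise. It spends its next block cancelling that noise. The relay decodes none of the blocks, and instead forms one weighted sum of them. The noise telescopes out of this sum, leaving the message of $\nb$ plus a quantity known to $\na$. In effect, $B$ blocks are folded into a single block with exponentially large SNR. The penalty for adding two messages is then paid once instead of $B$ times.

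The recursion run by $\nb$ is that of Schalkwijk and Kailath \cite{SK}. Ozarow \cite{Ozarow} combined such recursions with block codes, for a receiver that decodes both messages. Merhav and Weissman \cite{MW} observed that an interference sequence enters the Schalkwijk--Kailath estimate through a single number, which an encoder that knows the sequence in advance can pre-cancel. We leave this term in the estimate and make it carry the second message, by successive-refinement quantization \cite{EC}. Linear feedback schemes with quantized feedback were studied in \cite{MaW}. Our outer bound uses auxiliary receivers, in the spirit of the converses below the cut-set bound for one-way relaying \cite{WBO,EGN}.

We do not settle the computation problem for three or more terminals, or the capacity of the relay channel with two equally weak downlinks. The constant in our outer bound is small and has not been optimized. Section~\ref{sec:prelim} sets up the model and the tools, Section~\ref{sec:bounds} proves the three theorems, and Section~\ref{sec:gauss} compares the protocols on Gaussian downlinks.

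\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Definitions}

Signals are real, logarithms are natural, and $C(x):=\frac12\log(1+x)$. Boldface letters are vectors. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as the vector length $n$ grows, with all other parameters fixed.

The \emph{uplink} is
\begin{equation}
Y_\nr=X_\na+X_\nb+Z_\nr , \label{eq:uplink}
\end{equation}
where $Z_\nr$ is i.i.d.\ standard Gaussian. Every sequence sent by terminal $i$ has energy at most $P_i>0$ per uplink slot, so channel gains are absorbed into $P_\na$ and $P_\nb$. Throughout,
\[
P:=\min\{P_\na,P_\nb\}.
\]
The \emph{downlink} is a memoryless broadcast channel from $X_\nr$ to $(Y_\na,Y_\nb)$, possibly with an input cost constraint. Its two marginal channels have capacities $C_\na$ and $C_\nb$. It \emph{supports} a pair $(\rho_\na,\rho_\nb)$ if that pair lies in its capacity region for private messages.

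A schedule, fixed in advance, gives $\Delta_1N$ of the $N$ time slots to the uplink and $\Delta_2N$ to the downlink, with $\Delta_1,\Delta_2>0$. In half duplex, $\Delta_1+\Delta_2=1$. In full duplex every slot serves both links, and $\Delta_1=\Delta_2=1$.

The messages $W_\na,W_\nb$ are independent and uniform, with rates $R_\na,R_\nb$ per slot, and $W:=(W_\na,W_\nb)$. Each channel input is a function of the sender's message, if any, and of its past observations. A code is \emph{non-adaptive} if the inputs of each terminal depend on its message alone. A rate pair is achievable if both terminals can decode with vanishing average error probability. Capacity regions are closures of sets of achievable pairs.

\subsection{Basic Results}

The cut-set bound holds for all codes, adaptive or not \cite[Lemma 1]{KMT}, \cite[Sec.~III]{NCL}. It reads
\begin{equation}
R_\na\le\min\{\Delta_1C(P_\na),\,\Delta_2C_\nb\},\qquad
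R_\nb\le\min\{\Delta_1C(P_\nb),\,\Delta_2C_\na\}. \label{eq:cutset}
\end{equation}

Both of our schemes rest on the next three lemmas. A \emph{noise vector of variance $\sigma^2$} is a vector in $\mathbb{R}^n$ with i.i.d.\ entries of mean zero and variance $\sigma^2$, whose common law does not depend on $n$.

\begin{lemma}\label{lem:sk}
Fix $B\ge1$ and $\beta>1$ with $\beta^2<1+P_\nb/\sigma^2$, and put $g:=\beta-1/\beta$. For $j=1,\dots,B$ let
\begin{align}
\hat\bY_j&=\bX_{\na,j}+\bX_{\nb,j}+\bV_j, \nonumber\\
\bX_{\nb,j+1}&=\beta\bX_{\nb,j}-g\,(\hat\bY_j-\bX_{\na,j}), \label{eq:rec}
\end{align}
where $\bV_j$ is a noise vector of variance $\sigma^2$ independent of $\bX_{\nb,j}$. Then
\begin{equation}
\bTh:=g\sum_{j=1}^B\beta^{-j}\hat\bY_j
=\bX_{\nb,1}+g\sum_{j=1}^B\beta^{-j}\bX_{\na,j}-\beta^{-B}\bX_{\nb,B+1}. \label{eq:tele}
\end{equation}
If $\|\bX_{\nb,1}\|^2\le n(\beta^2-1)\sigma^2$, then w.h.p.\ $\|\bX_{\nb,j}\|^2\le nP_\nb$ for all $j\le B+1$.
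\end{lemma}

\begin{IEEEproof}
Multiplying \eqref{eq:rec} by $\beta^{-j}$ and summing over $j$ gives \eqref{eq:tele}. Since $\beta-g=1/\beta$, we also have $\bX_{\nb,j+1}=\bX_{\nb,j}/\beta-g\bV_j$. By the law of large numbers and Chebyshev's inequality,
\[
\tfrac1n\|\bX_{\nb,j+1}\|^2=\beta^{-2}\,\tfrac1n\|\bX_{\nb,j}\|^2+g^2\sigma^2+o(1)
\]
in probability. The increasing map $z\mapsto\beta^{-2}z+g^2\sigma^2$ has fixed point $(\beta^2-1)\sigma^2<P_\nb$. Induction on $j$ finishes the proof.
\end{IEEEproof}

A \emph{spherical codebook} of rate $R'$ consists of $\lceil e^{nR'}\rceil$ independent words, uniform on the sphere of radius $\sqrt{nP_\na}$. The \emph{correlation} of two vectors is the cosine of their angle. For $n\ge3$, the correlation between a fixed vector and a uniform word has density
\begin{equation}
k_n(1-c^2)^{(n-3)/2},\quad |c|\le 1,\qquad\text{where }\tfrac12\le k_n\le\sqrt n. \label{eq:density}
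\end{equation}

\begin{lemma}\label{lem:dec}
Let $\bX$ be a word of a spherical codebook of rate $R'<C(P_\na/\sigma^2)$. Suppose that either its index is independent of the codebook, or it is the first word in a set $\mathcal A$ that is independent of the codebook and covers at most half of the sphere. Let $\bV$ be an independent noise vector of variance $\sigma^2$. Then the index of $\bX$ can be decoded from $\bX+\bV$ w.h.p.
\end{lemma}

\begin{IEEEproof}
Choose $0<c_0<\sqrt{P_\na/(P_\na+\sigma^2)}$ with $R'<-\frac12\log(1-c_0^2)$. Decode to the unique word whose correlation with $\bX+\bV$ is at least $c_0$. The true word qualifies w.h.p. Condition on its index, on $\bX$, on $\bV$ and on $\mathcal A$. Every other word is then uniform on the sphere or on the complement of $\mathcal A$, so its density is at most twice the uniform one. By \eqref{eq:density}, some other word qualifies with probability at most $2e^{nR'}\sqrt n\,(1-c_0^2)^{(n-3)/2}$, which tends to zero.
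\end{IEEEproof}

The last lemma supplies an outer code. We identify the prime field $\mathbb F_M$ with $\{0,\dots,M-1\}$.

\begin{lemma}\label{lem:outer}
Fix $\beta>1$ and $\lambda>0$, and let $K:=\sqrt{P_\na}+\sqrt{P_\nb}$. For a prime $M$ put
\[
B:=\Big\lceil\frac{\log(M\log M)}{\log\beta}\Big\rceil,\qquad
\phi:=\Big(\frac{4K}{\lambda\log M}\Big)^2,\qquad
k:=\Big\lfloor n\Big(1-2\phi-\frac{2}{\log M}\Big)\Big\rfloor .
\]
\begin{enumerate}
\item A vector $\mathbf e\in\mathbb R^n$ with $\|\mathbf e\|\le K\beta^{-B}\sqrt n$ has at most $\phi n$ entries of magnitude $\lambda/(4M)$ or more.
\item For large $M$ and $n$, some linear $[n,k]$ code over $\mathbb F_M$ corrects $\phi n$ errors.
\item Both $\lim_{n}\frac{k\log M}{nB}$ and $\frac{\log 2M}{B}$ tend to $\log\beta$ as $M\to\infty$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The number of large entries is at most $(4M/\lambda)^2\|\mathbf e\|^2\le\phi n$, because $\beta^B\ge M\log M$. By the Gilbert--Varshamov bound \cite{MS}, long linear codes of relative distance greater than $2\phi$ exist at every rate below $1-2\phi-\log2/\log M$. The last claim holds because $\phi\to0$ and $B\sim\log M/\log\beta$.
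\end{IEEEproof}

\subsection{Protocols}

In the \emph{MABC protocol}, all uplink slots precede all downlink slots, so every code is non-adaptive. The relay is not required to decode anything. In the \emph{interleaved MABC (IMABC) protocol}, the two kinds of slots may come in any order. In both half-duplex protocols the terminals transmit together and listen together, so a direct link between them would play no role.

In the \emph{computation problem} there are $N$ uses of \eqref{eq:uplink} and no downlink. The messages are uniform on $\mathbb F_M^k$, the rate is $(k\log M)/N$, and the relay must output $W_\na+W_\nb$. As in \cite{NG}, the prime $M$ is chosen by the code designer. A terminal \emph{has feedback} if it sees all past values of $Y_\nr$. The computation capacity is the supremum of the rates that allow vanishing error probability.

\section{Performance Bounds}
\label{sec:bounds}

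\subsection{Computation with Feedback}

\begin{theorem}\label{thm:comp}
If at least one terminal has feedback, the computation capacity of the Gaussian multiple-access channel \eqref{eq:uplink} is
\[
\tfrac12\log\big(1+\min\{P_\na,P_\nb\}\big).
\]
Each smaller rate is achievable over $\mathbb F_M$ for every sufficiently large prime $M$.
\end{theorem}

{\em Remark:} Any combination $q_\na W_\na+q_\nb W_\nb$ with nonzero coefficients has the same capacity, since the terminals can scale their messages before encoding.

\begin{IEEEproof}
{\em Achievability:} Label the terminals so that $\nb$ has feedback. Given $0<R<C(P)$, choose $\beta$ and $R'$ with
\[
R<\log\beta<R'<C(P).
\]
Put $g=\beta-1/\beta$ and $r:=\sqrt{1-\beta^{-2}}$, so that $g=\beta r^2$ and $-\frac12\log(1-r^2)=\log\beta$.

{\em An invariant shell:} Terminal $\na$ will expand a real vector in codewords, much as a number is expanded in digits. We first show how to keep the remainders bounded. Let $\|\bU\|=u\sqrt{nP_\na}$, and let a word $\mathbf x$ on the sphere have correlation $c$ with $\bU$. Then
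\[
\|\beta\bU-g\mathbf x\|^2=nP_\na F(u,c),\qquad F(u,c):=\beta^2(u^2-2r^2uc+r^4).
\]
We have $F(r,r)=r^2$, and for $u>0$ the function $F$ is affine and strictly decreasing in $c$. So the equation $F(u,c)=r^2$ has a continuous solution $c(u)$ with $c(r)=r$.

Fix $0<\eta<\min\{r,1-r\}$ with $-\frac12\log(1-(r+\eta)^2)<R'$. Choose an interval $\mathcal I=[r-\zeta,r+\zeta]\subset(0,1)$, with $\zeta>0$, on which $|c(u)-r|\le\eta/2$. By uniform continuity there is $\omega\in(0,\eta/2]$ such that
\begin{equation}
u\in\mathcal I,\quad |c-c(u)|\le\omega\quad\Longrightarrow\quad\sqrt{F(u,c)}\in\mathcal I. \label{eq:shell}
\end{equation}
For $u\in\mathcal I$, call $\mathbf x$ \emph{admissible} for $\bU$ if $|c-c(u)|\le\omega$. Admissible words have positive correlation with $\bU$, so they cover at most half of the sphere. By \eqref{eq:density}, they cover at least a fraction $\omega(1-(r+\eta)^2)^{n/2}$. Hence a spherical codebook of rate $R'$ that is independent of $\bU$ contains an admissible word w.h.p., uniformly over $u\in\mathcal I$.

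{\em Random code generation:} Let $\lambda:=\min\{\zeta\sqrt{P_\na},\sqrt{\beta^2-1}\}$. Take $B$ and the linear code from Lemma~\ref{lem:outer}, with $M$ so large that $\lim_n k\log M/(nB)>R$. Draw $B$ independent spherical codebooks of rate $R'$. Fix a vector $\mathbf u_0$ of norm $r\sqrt{nP_\na}$.

{\em Encoding:} There are $B$ blocks of $n$ channel uses. Both terminals first apply the linear code to their messages, obtaining $\mathbf v_\na,\mathbf v_\nb\in\{0,\dots,M-1\}^n$.

Terminal $\na$ starts from $\bU_1=\mathbf u_0+(\lambda/M)\mathbf v_\na$. In block $j$ it sends the first word $\bX_{\na,j}$ of the $j$th codebook that is admissible for $\bU_j$, and it sets
\[
\bU_{j+1}=\beta\bU_j-g\bX_{\na,j}.
\]
By the choice of $\lambda$ and by \eqref{eq:shell}, every $\|\bU_j\|/\sqrt{nP_\na}$ lies in $\mathcal I$. Telescoping gives
\begin{equation}
g\sum_{j=1}^B\beta^{-j}\bX_{\na,j}=\bU_1-\beta^{-B}\bU_{B+1}. \label{eq:digits}
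\end{equation}

Terminal $\nb$ starts from $\bX_{\nb,1}=(\lambda/M)\mathbf v_\nb$. After block $j$ it subtracts its own input from the output $\hat\bY_j:=\bY_{\nr,j}$, decodes $\bX_{\na,j}$, and computes $\bX_{\nb,j+1}$ from \eqref{eq:rec}. A terminal sends zeros if it finds no admissible word or if its block would violate the power constraint.

{\em Decoding:} The relay forms $\bTh$ as in \eqref{eq:tele}. It rounds the entries of $(M/\lambda)(\bTh-\mathbf u_0)$ to integers, reduces them modulo $M$, and decodes the linear code.

{\em Error analysis:} Consider the ideal system in which $\nb$ is told each $\bX_{\na,j}$ and ignores its power constraint. The true system coincides with it until one of three failures occurs:
\begin{itemize}
\item a codebook contains no admissible word;
\item the decoder of $\nb$ errs;
\item some $\bX_{\nb,j}$ has energy above $nP_\nb$.
\end{itemize}
In the ideal system, $\bU_j$ is independent of the $j$th codebook. So the first failure has vanishing probability, as shown above. The second has vanishing probability by Lemma~\ref{lem:dec} and the third by Lemma~\ref{lem:sk}, both with $\sigma^2=1$. Since $B$ is fixed, w.h.p.\ no failure occurs in any block. Then \eqref{eq:tele} and \eqref{eq:digits} give
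\[
\bTh-\mathbf u_0=\frac{\lambda}{M}(\mathbf v_\na+\mathbf v_\nb)+\mathbf e,\qquad
\mathbf e=-\beta^{-B}(\bU_{B+1}+\bX_{\nb,B+1}),
\]
and $\|\mathbf e\|\le K\beta^{-B}\sqrt n$. By Lemma~\ref{lem:outer}, the rounded vector agrees with $\mathbf v_\na+\mathbf v_\nb$ modulo $M$ in all but $\phi n$ places. This sum is the codeword of $W_\na+W_\nb$, so the relay decodes correctly. Finally, some realization of the codebooks does at least as well as the average.

{\em Converse:} Give feedback to both terminals. The sum and $W_\nb$ determine $W_\na$, and $X_{\nb,i}$ is a function of $(W_\nb,Y_\nr^{i-1})$. Fano's inequality therefore gives
\[
NR-o(N)\le I(W_\na;Y_\nr^N|W_\nb)\le\sum_{i=1}^N\big[h(X_{\na,i}+Z_{\nr,i})-h(Z_{\nr,i})\big]\le NC(P_\na).
\]
By symmetry, $R\le C(P_\nb)$ as well.
\end{IEEEproof}

\subsection{IMABC Protocol}

The feedback must now travel over the downlink, at a finite rate. For $D>0$ define
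\[
\kappa(D):=C\Big(\frac{1+P_\na}{D}\Big)+\frac12\log\frac{\pi e}{6}.
\]

\begin{theorem}\label{thm:inner}
Let $D>0$, and let the downlink support a pair $(\rho_\na,\rho_\nb)$ with $\Delta_2\rho_\nb>\Delta_1\kappa(D)$. Then every pair with
\begin{align*}
R_\na&<\Delta_1C\Big(\frac{P_\na}{1+D}\Big),\\
R_\nb&<\min\Big\{\Delta_1C\Big(\frac{P_\nb}{1+D}\Big),\ \Delta_2\rho_\na\Big\}
\end{align*}
is achievable with the IMABC protocol. The same holds in full duplex.
\end{theorem}

{\em Remark:} The uplink rates are those of compress-and-forward with distortion $D$. That scheme would send $\na$ a description of rate $C((1+P_\nb)/D)$ per uplink slot, which is unbounded as $D\to0$. Here the link to $\na$ carries only the rate $R_\nb$, however small $D$ is.

\begin{IEEEproof}
Put $\sigma^2=1+D$, and choose $R'$, $\beta$ and $\kappa'$ with
\begin{gather*}
R_\na<\Delta_1R'<\Delta_1C(P_\na/\sigma^2),\qquad \kappa(D)<\kappa'<\rho_\nb\Delta_2/\Delta_1,\\
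R_\nb<\Delta_1\log\beta<\min\{\Delta_1C(P_\nb/\sigma^2),\,\Delta_2\rho_\na\}.
\end{gather*}
Apply Lemma~\ref{lem:outer} with $\lambda=\sigma\sqrt{\beta^2-1}$. Take $M$ so large that
\begin{equation}
\Delta_1\lim_n\frac{k\log M}{nB}>R_\nb,\qquad \Delta_1\frac{\log2M}{B}<\Delta_2\rho_\na. \label{eq:Mchoice}
\end{equation}
Time is divided into $J+1$ frames of $B$ rounds. A round consists of $n$ uplink slots followed by $\lfloor n\Delta_2/\Delta_1\rfloor$ downlink slots. Each of the first $J$ frames carries fresh messages. We describe one such frame.

{\em Random code generation:} For each round $j$, draw independently
\begin{itemize}
\item a spherical codebook of rate $R'$;
\item a dither $\mathbf q_j$ uniform on $[0,\delta)^n$, where $\delta:=\sqrt{12D}$;
\item a uniformly random assignment of the points of $\mathbb Z^n$ to $\lceil e^{n\kappa'}\rceil$ bins.
\end{itemize}
Each downlink phase uses a broadcast code that carries $n\kappa'$ nats to $\nb$ and $n\log(2M)/B$ nats to $\na$. These rates are strictly below $\rho_\nb$ and $\rho_\na$, so the error probability can be made to vanish. Shared uniform offsets are added to the two downlink messages, so that this holds whatever their distribution.

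{\em Encoding:} In round $j$, terminal $\na$ sends the codeword $\bX_{\na,j}$ indexed by the $j$th part of its message. Terminal $\nb$ encodes its message with the linear code into $\mathbf v_\nb$, and starts from $\bX_{\nb,1}=(\lambda/M)\mathbf v_\nb$.

The relay rounds $\bY_{\nr,j}$ to the nearest point $\hat\bY_j$ of $\delta\mathbb Z^n+\mathbf q_j$ and sends the bin index of that point to $\nb$. Terminal $\nb$ recovers $\hat\bY_j$ and $\bX_{\na,j}$ as described below, and computes its next input from \eqref{eq:rec}. As before, it sends zeros if this input would violate its power constraint.

At the end of the frame, the relay forms $\bTh$ from the \emph{quantized} outputs $\hat\bY_j$. It rounds the entries of $(2M/\lambda)\bTh$ to integers and reduces them modulo $2M$. The resulting vector $\mathbf t$ occupies $n\log2M$ nats. It is sent to $\na$ in $B$ equal parts during the next frame.

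{\em Decoding:} Fix $\varsigma>1+D+P_\na$ with $\frac12\log(2\pi e\varsigma/\delta^2)<\kappa'$. This is possible because the left side equals $\kappa(D)$ at $\varsigma=1+D+P_\na$. Terminal $\nb$ looks for the unique point of $\delta\mathbb Z^n+\mathbf q_j$ that is in the announced bin and within distance $\sqrt{n\varsigma}$ of $\bX_{\nb,j}$. It then decodes $\bX_{\na,j}$ from $\hat\bY_j-\bX_{\nb,j}$. In this way it also receives the message of $\na$.

Terminal $\na$ knows $\boldsymbol\Gamma:=g\sum_j\beta^{-j}\bX_{\na,j}$. It rounds the entries of $\mathbf t/2-(M/\lambda)\boldsymbol\Gamma$ to integers, reduces them modulo $M$, and decodes the linear code.

{\em Error analysis:} We again work in the ideal system, which agrees with the true one until the first failure. Because of the dither, the error $\hat\bY_j-\bY_{\nr,j}$ is uniform on $[-\delta/2,\delta/2]^n$ and independent of the codebooks, inputs and channel noise up to round $j$ \cite{ZF}. Hence
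\[
\hat\bY_j=\bX_{\na,j}+\bX_{\nb,j}+\bV_j,
\]
where $\bV_j$ is a noise vector of variance $\sigma^2$ independent of the codebooks and of both inputs.

It follows that w.h.p.\ $\hat\bY_j$ lies in the ball searched by $\nb$. The center of that ball is independent of $\mathbf q_j$. The expected number of points of $\delta\mathbb Z^n+\mathbf q_j$ in the ball is therefore its volume divided by $\delta^n$, which is at most $(2\pi e\varsigma/\delta^2)^{n/2}$. So w.h.p.\ no other such point shares the bin of $\hat\bY_j$. Lemma~\ref{lem:dec} shows that $\nb$ then decodes $\bX_{\na,j}$, and Lemma~\ref{lem:sk} shows that it meets its power constraint.

By \eqref{eq:tele}, the vector rounded by $\na$ is congruent modulo $M$ to
\[
\mathbf v_\nb+(M/\lambda)\mathbf e+\mathbf e',\qquad \mathbf e=-\beta^{-B}\bX_{\nb,B+1},
\]
where the relay's rounding error $\mathbf e'$ has entries of magnitude at most $\frac14$. By Lemma~\ref{lem:outer}, at most $\phi n$ entries are rounded wrongly, and the linear code corrects them.

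The number of rounds is fixed, so the total error probability vanishes. We may then fix a good realization of the shared randomness. By \eqref{eq:Mchoice}, the rates exceed $(R_\na,R_\nb)$ once $J$ is large.

In full duplex, run two copies of the scheme on alternate blocks, so that one uses the uplink while the other uses the downlink.
\end{IEEEproof}

\subsection{MABC Protocol}

We now show that the gain requires adaptation. Define
\[
\gamma(P):=10^{-6}\,\frac{P^{10}}{(1+P)^{11}}.
\]

\begin{theorem}\label{thm:outer}
For every downlink, every pair achieved by non-adaptive codes satisfies
\begin{equation}
\big[\Delta_1C(P_\na)-R_\na\big]+\big[\Delta_1C(P_\nb)-R_\nb\big]+\big[\Delta_2C_\na-R_\nb\big]\ \ge\ \Delta_1\gamma(P). \label{eq:outer}
\end{equation}
This applies to the MABC protocol and to non-adaptive codes in full duplex.
\end{theorem}

{\em Remark:} The three brackets are the slacks in three of the four constraints in \eqref{eq:cutset}. The link to $\nb$ does not appear, and may be noiseless. At high SNR, $\gamma(P)$ has order $1/P$, like the gap between the lattice rate and the cut-set bound.

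The proof shows that small slacks would let the relay estimate two independent linear combinations of the inputs. The relay could then almost decode both messages, which the sum capacity of the uplink forbids.

Let $n$ now denote the total number of uplink slots, and let $\bY=\bX_\na+\bX_\nb+\bZ$ be the relay's observation. Write
\[
\mm(\bL|\mathcal F):=\tfrac1n\Ex\|\bL-\Ex[\bL|\mathcal F]\|^2 .
\]
All primed or tilded $\bZ$'s below are fresh standard Gaussian vectors. If $\bL$ is a function of $W$, the maximum entropy bound gives
\begin{equation}
I(W;\bL+\xi\bZ'|\mathcal F)\le nC\big(\mm(\bL|\mathcal F)/\xi^2\big)\le \frac{n\,\mm(\bL|\mathcal F)}{2\xi^2}. \label{eq:maxent}
\end{equation}
For $i\in\{\na,\nb\}$ let $s_i:=1+P_i$ and $\alpha_i:=P_i/s_i$. The two linear combinations are
\[
\bL_\nb:=\bX_\nb+\alpha_\nb\bX_\na,\qquad \bL_\na:=\bX_\na+\alpha_\na\bX_\nb .
\]

\begin{lemma}\label{lem:aux}
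For a non-adaptive code and $0<t\le1$, let $\bE:=\bY+(t/s_\nb)\bX_\na+\sqrt t\,\tilde\bZ$. Let $T$ be any random variable such that $\tilde\bZ$ is independent of $(W,\bY,T)$. Then
\begin{align}
I(W_\na;\bY|\bE)&\le nC(P_\nb)-I(W_\nb;\bY|W_\na), \label{eq:A1}\\
I(W;\bE|\bY)&\le nt/(2s_\nb), \label{eq:A2}\\
\mm(\bL_\nb|\bY,\bE,T)&\le\frac{8}{nt}\big[I(W;\bY|\bE,T)+I(T;\bY|W)\big]. \label{eq:A3}
\end{align}
The same statements hold with $\na$ and $\nb$ exchanged.
\end{lemma}

\begin{IEEEproof}
Let $\bXi:=\bX_\nb+\bZ$. This vector is independent of $W_\na$, and $\Ex\|\bXi\|^2\le ns_\nb$. The identity
\[
\bY-\frac{s_\nb}{s_\nb+t}\bE=\frac{t\,\bXi-s_\nb\sqrt t\,\tilde\bZ}{s_\nb+t}
\]
gives $h(\bY|\bE)\le\frac n2\log\frac{2\pi e\,s_\nb t}{s_\nb+t}$. On the other hand,
\[
h(\bY|\bE,W_\na)=h(\bXi)+h(\sqrt t\,\tilde\bZ)-h(\bXi+\sqrt t\,\tilde\bZ)\ge h(\bXi)+\frac n2\log\frac{t}{s_\nb+t}.
\]
Subtracting, and using $h(\bXi)=I(W_\nb;\bY|W_\na)+h(\bZ)$, proves \eqref{eq:A1}. Inequality \eqref{eq:A2} follows from \eqref{eq:maxent}, because $\mm(\bX_\na|\bY)\le\frac1n\Ex\|\bXi\|^2\le s_\nb$.

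For \eqref{eq:A3}, put $\tau:=t/(1+t)\ge t/2$. Direct computation gives
\[
\bar\bY:=\frac{1}{\sqrt\tau}\Big(\bY-\frac{\bE}{1+t}\Big)=\sqrt\tau\,\bL_\nb+\bZ^*,\qquad
\bZ^*:=\frac{\sqrt t\,\bZ-\tilde\bZ}{\sqrt{1+t}} .
\]
The vector $\bZ^*$ is standard Gaussian and independent of $(W,\bZ+\sqrt t\,\tilde\bZ)$, hence of $(W,\bE)$.

Let $W'$ be a conditionally independent copy of $W$ given $(\bY,\bE,T)$, and let $\bL_\nb'$ be the corresponding copy of $\bL_\nb$. Put $\mathcal G:=(W,W',\bE,T)$ and $\boldsymbol\mu:=\Ex[\bar\bY|\mathcal G]$, so that $\boldsymbol\mu-\sqrt\tau\,\bL_\nb=\Ex[\bZ^*|\mathcal G]$. The maximum entropy bound, applied to $\bZ^*$ given $\mathcal G$, yields
\[
\tfrac12\Ex\|\boldsymbol\mu-\sqrt\tau\,\bL_\nb\|^2\le I(\bZ^*;\mathcal G)=I(\bY;T|W,\bE)+I(\bY;W'|W,\bE,T).
\]
The first term on the right is at most $I(\bY,\bE;T|W)=I(\bY;T|W)$. The second is at most
\[
I(W,\bY;W'|\bE,T)=I(\bY;W'|\bE,T)=I(\bY;W|\bE,T).
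\]
Exchanging $W$ and $W'$ preserves the joint law and fixes $\boldsymbol\mu$, so the same bound holds with $\bL'_\nb$ in place of $\bL_\nb$. The triangle inequality now gives
\[
2n\tau\,\mm(\bL_\nb|\bY,\bE,T)=\tau\,\Ex\|\bL_\nb-\bL'_\nb\|^2\le 8\big[I(W;\bY|\bE,T)+I(T;\bY|W)\big],
\]
which implies \eqref{eq:A3}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
Let $d_\na$, $d_\nb$ and $\nu$ be the three brackets in \eqref{eq:outer}, each divided by $\Delta_1$. They are nonnegative by \eqref{eq:cutset}. Let $T$ be the entire sequence received by $\na$. Since the code is non-adaptive, $W-\bY-T$ is a Markov chain. By Fano's inequality and data processing,
\begin{equation}
H(W_\nb|W_\na,T)=o(n),\qquad H(W_\nb|W_\na,\bY)=o(n),\qquad H(W_\na|\bX_\na+\bZ')=o(n). \label{eq:fano}
\end{equation}
The last relation holds because $H(W_\na|\bX_\na+\bZ)=H(W_\na|W_\nb,\bY)$. Moreover,
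\begin{equation}
I(T;\bY|W)=I(T;\bY)-I(T;W)\le N\Delta_2C_\na-NR_\nb+o(n)=n\nu+o(n). \label{eq:nu}
\end{equation}
Put
\[
s:=1+P,\qquad \alpha:=\frac Ps,\qquad t_\na:=\frac{\alpha^2}{4},\qquad t_\nb:=\frac{\alpha^4}{320},\qquad \eta:=\frac{\alpha^2t_\nb^2}{8s}.
\]
Then $\eta>\gamma(P)$. Suppose, for a contradiction, that $d_\na+d_\nb+\nu<\eta$, and take $n$ large. Let $\bE_\nb$ be the vector of Lemma~\ref{lem:aux} with $t=t_\nb$. Let $\bE_\na$ be its counterpart with the terminals exchanged, with $t=t_\na$ and independent noise.

{\em Step 1: the relay can estimate $\bL_\nb$.} By the Markov chain, \eqref{eq:A1} and \eqref{eq:fano},
\begin{align*}
I(W;\bY|\bE_\nb,T)&\le I(W_\na;\bY,T|\bE_\nb)+H(W_\nb|W_\na,T)\\
&=I(W_\na;\bY|\bE_\nb)+o(n)\ \le\ nd_\nb+o(n).
\end{align*}
Together with \eqref{eq:A3} and \eqref{eq:nu}, this gives
\begin{equation}
\mm(\bL_\nb|\bY,\bE_\nb)=\mm(\bL_\nb|\bY,\bE_\nb,T)\le\frac{8\eta}{t_\nb}=\frac{\alpha^2t_\nb}{s}. \label{eq:mb}
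\end{equation}
Let $\bLa:=\bL_\nb+\alpha_\nb\bZ'$. By \eqref{eq:A2}, \eqref{eq:maxent}, \eqref{eq:mb} and $\alpha_\nb\ge\alpha$,
\begin{equation}
I(W;\bE_\nb,\bLa|\bY)\le\frac{nt_\nb}{2s}+\frac{nt_\nb}{2s}=\frac{nt_\nb}{s}. \label{eq:lam}
\end{equation}

{\em Step 2: the relay can estimate $\bL_\na$.} We apply the exchanged form of Lemma~\ref{lem:aux}, with $\bLa$ in the role of $T$. Clearly $I(\bLa;\bY|W)=0$. Since $\bLa-\bX_\nb=\alpha_\nb(\bX_\na+\bZ')$, relation \eqref{eq:fano} gives $H(W_\na|W_\nb,\bLa)=o(n)$. Therefore
\begin{align*}
I(W;\bY|\bE_\na,\bLa)&\le I(W_\nb;\bY,\bLa|\bE_\na)+o(n)\\
&\le I(W_\nb;\bY|\bE_\na)+I(W;\bLa|\bY)+o(n)\\
&\le n(\eta+t_\nb/s).
\end{align*}
The second line uses the Markov chain $\bLa-W-(\bY,\bE_\na)$. The third uses \eqref{eq:A1} and \eqref{eq:lam}. As $\eta\le t_\nb/(8s)$, inequality \eqref{eq:A3} yields
\begin{equation}
\mm(\bL_\na|\bY,\bE_\na,\bLa)\le\frac{9t_\nb}{t_\na s}. \label{eq:ma}
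\end{equation}

{\em Step 3: the relay knows too much.} Let $\mathcal F:=(\bY,\bE_\na,\bE_\nb,\bLa)$ and $x:=P^2/(1+2P)$. We have
\[
(1-\alpha_\na\alpha_\nb)\bX_\na=\bL_\na-\alpha_\na\bL_\nb,\qquad 1-\alpha_\na\alpha_\nb\ge1-\alpha=1/s .
\]
So \eqref{eq:mb} and \eqref{eq:ma} give
\[
\mm(\bX_\na|\mathcal F)\le2s^2\cdot\frac{10t_\nb}{t_\na s}=\frac{P^2}{4(1+P)}\le\frac x2 .
\]
By \eqref{eq:fano} and \eqref{eq:maxent},
\[
H(W_\na|\mathcal F)\le I(W;\bX_\na+\bZ''|\mathcal F)+o(n)\le nC(x/2)+o(n).
\]
Given $(W,\bY)$, the vector $\bE_\na$ is independent of $(\bE_\nb,\bLa)$. Hence \eqref{eq:lam} and \eqref{eq:A2} give
\begin{align}
H(W_\na|\bY)&\le H(W_\na|\mathcal F)+I(W;\bE_\nb,\bLa|\bY)+I(W;\bE_\na|\bY)\nonumber\\
&\le n\big[C(x/2)+t_\nb+t_\na/2\big]+o(n). \label{eq:up}
\end{align}
On the other hand, the inputs are independent, so $I(W;\bY)\le nC(P_\na+P_\nb)$. Also,
\[
C(P_\na)+C(P_\nb)-C(P_\na+P_\nb)=C\Big(\frac{P_\na P_\nb}{1+P_\na+P_\nb}\Big)\ge C(x).
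\]
With \eqref{eq:fano}, it follows that
\begin{equation}
H(W_\na|\bY)=H(W|\bY)-o(n)\ge n\big[C(x)-\eta\big]. \label{eq:low}
\end{equation}
By concavity, $C(x)-C(x/2)\ge x/(4(1+x))=\alpha^2/4$. But
\[
\eta+t_\nb+\frac{t_\na}{2}\le\Big(\frac{9}{2560}+\frac18\Big)\alpha^2<\frac{\alpha^2}{4},
\]
so \eqref{eq:up} and \eqref{eq:low} contradict each other.
\end{IEEEproof}

{\em Remark:} The proof also covers computation without feedback. Take $T$ to be the relay's estimate of $W_\na+W_\nb$. Then \eqref{eq:fano} holds, and so does \eqref{eq:nu} with $\nu=0$, because $H(T|W)=o(n)$. For equal powers, the computation capacity without feedback is therefore at most $C(P)-\gamma(P)/2$. By Theorem~\ref{thm:comp}, feedback strictly increases it at every SNR.

\section{The Gaussian Downlink}
\label{sec:gauss}

Let $Y_i=\sqrt{S_i}\,X_\nr+Z_i$ for $i\in\{\na,\nb\}$, where the relay has unit power, the noises are standard Gaussian, and $S_\nb\ge S_\na>0$. Then $C_i=C(S_i)$. For $0<\epsilon\le S_\na$, superposition coding \cite{CT} with a fraction $\epsilon/S_\na$ of the power assigned to $\nb$ supports
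\[
\rho_\na=C(S_\na)-C(\epsilon),\qquad \rho_\nb=C(\epsilon S_\nb/S_\na).
\]
We have $C(\epsilon)\le\epsilon/2$ and $C(P_i/(1+D))\ge C(P_i)-D/2$. Theorem~\ref{thm:inner} therefore achieves all pairs with
\begin{equation}
R_\na<\Delta_1\Big[C(P_\na)-\frac D2\Big],\qquad
R_\nb<\min\Big\{\Delta_1\Big[C(P_\nb)-\frac D2\Big],\ \Delta_2\Big[C(S_\na)-\frac\epsilon2\Big]\Big\}, \label{eq:ginner}
\end{equation}
provided that
\begin{equation}
\Delta_1\kappa(D)<\Delta_2C(\epsilon S_\nb/S_\na). \label{eq:gcond}
\end{equation}

\begin{corollary}\label{cor:strong}
Fix $P_\na,P_\nb,S_\na,\Delta_1,\Delta_2$, and put
\[
R_\na^*:=\Delta_1C(P_\na),\qquad R_\nb^*:=\min\{\Delta_1C(P_\nb),\,\Delta_2C(S_\na)\}.
\]
\begin{enumerate}
\item As $S_\nb\to\infty$, the capacity region of the IMABC protocol, or of the full-duplex channel, converges to the cut-set rectangle $[0,R_\na^*]\times[0,R_\nb^*]$. It equals this rectangle when $Y_\nb=X_\nr$.
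\item In full duplex, the corner is reached to within $\epsilon/2$ in each rate, where $\epsilon=\sqrt{3(1+P_\na)S_\na/S_\nb}$, whenever $\epsilon\le\min\{1,S_\na\}$.
\item If $\Delta_1C(P_\nb)=\Delta_2C(S_\na)$, then for every $S_\nb$, non-adaptive codes cannot achieve $(R_\na^*-z,R_\nb^*-z)$ with $z<\Delta_1\gamma(P)/3$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For any fixed $D$ and $\epsilon$, condition \eqref{eq:gcond} holds once $S_\nb$ is large. Together with \eqref{eq:cutset}, this proves the first claim. For the second, take $D=\epsilon$. Then \eqref{eq:gcond} holds because
\[
\frac{\pi e}{6}\Big(1+\frac{1+P_\na}{\epsilon}\Big)\le\frac{\pi e}{3}\cdot\frac{1+P_\na}{\epsilon}<\frac{3(1+P_\na)}{\epsilon}=\frac{\epsilon S_\nb}{S_\na}.
\]
The third claim is \eqref{eq:outer}.
\end{IEEEproof}

For example, take full duplex and $P_\na=P_\nb=S_\na=P$, with any $P>0$. As $S_\nb$ grows, the largest common rate tends to $\frac12\log(1+P)$ with adaptation, and stays bounded away from this value without it.

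In the half-duplex model of \cite{KMT}, all nodes have the same power and the channels are reciprocal. Each complex channel use there amounts to two real ones here, and the model corresponds to $S_\na=P_\na\le P_\nb=S_\nb$. Its motivating case is a mobile $\na$ and a base station $\nb$, for which $P_\nb$ may be much larger than $P_\na$. Write $c_i:=C(P_i)$. The cut-set bound, with the phase durations free, has the corner point
\[
(R_\na^\circ,R_\nb^\circ):=\Delta^\circ\,(c_\na,c_\nb),\qquad\text{attained at }\Delta_1=\Delta^\circ:=\frac{c_\na}{c_\na+c_\nb}.
\]

\begin{corollary}\label{cor:recip}
In this reciprocal model, consider the pair $(R_\na^\circ-z,R_\nb^\circ-z)$ with $z\ge0$.
\begin{enumerate}
\item The IMABC protocol achieves it for $z=4(1+P_\na)^3/P_\nb$, provided that $P_\nb\ge e^2(1+P_\na)^2$ and both rates are nonnegative.
\item The MABC protocol cannot achieve it, with any phase durations, for $z<\gamma(P_\na)\,c_\na^2/(8c_\nb^2)$.
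\end{enumerate}
Hence, for each $P_\na$ and all sufficiently large $P_\nb$, interleaving strictly enlarges the capacity region.
\end{corollary}

\begin{IEEEproof}
For the first claim, take $\Delta_1=\Delta^\circ$, $D=1/P_\nb$ and $\epsilon=e^2P_\na(1+P_\na)^2/P_\nb\le S_\na$. Then $\kappa(D)\le c_\na+c_\nb+1$, so
\[
\frac{\Delta_1}{\Delta_2}\,\kappa(D)\le\frac{c_\na}{c_\nb}(c_\na+c_\nb+1)\le2c_\na+1<C(\epsilon S_\nb/S_\na).
\]
Thus \eqref{eq:gcond} holds. The losses $D/2$ and $\epsilon/2$ in \eqref{eq:ginner} are both less than $z$.

For the second claim, suppose that the pair is achievable with $\Delta_1=\Delta^\circ+y$. The constraint $R_\nb\le\Delta_2c_\na$ gives $y\le z/c_\na$. Inequality \eqref{eq:outer} reads $yc_\nb+3z\ge(\Delta^\circ+y)\gamma(P_\na)$. Since $\gamma(P_\na)\le c_\nb$, we obtain
\[
\Delta^\circ\gamma(P_\na)\le z\,(c_\nb/c_\na+3).
\]
As $c_\na\le c_\nb$, this implies $z\ge\gamma(P_\na)c_\na^2/(8c_\nb^2)$.

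For fixed $P_\na$, the first threshold has order $1/P_\nb$ and the second has order $1/\log^2P_\nb$. This proves the last statement.
\end{IEEEproof}

The loss $\epsilon/2$ arises only because the feedback to $\nb$ interferes with the signal for $\na$. If the two downlinks are separate, they support $(C_\na,C_\nb)$, and the cut-set bound can be met exactly with finite capacities. For instance, take full duplex, $P_\na=P_\nb=P$ and $0<C_\na<C(P)$. Define $D$ by $C(P/(1+D))=C_\na$. By Theorem~\ref{thm:inner}, the largest common rate equals the cut-set value $C_\na$ whenever $C_\nb>\kappa(D)$. By Theorem~\ref{thm:outer}, non-adaptive codes fall strictly short of it whenever $C_\na>C(P)-\gamma(P)/2$.

\begin{thebibliography}{99}

\bibitem{CD} Z. Cheng and N. Devroye, ``Two-way networks: When adaptation is useless,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{CL} T. M. Cover and C. S. K. Leung, ``An achievable rate region for the multiple-access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.

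\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{EGN} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.

\bibitem{EC} W. H. R. Equitz and T. M. Cover, ``Successive refinement of information,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{FY} S. L. Fong and R. W. Yeung, ``Feedback enlarges capacity region of two-way relay channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.

\bibitem{Han} T. S. Han, ``A general coding scheme for the two-way channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.

\bibitem{KMT} S. J. Kim, P. Mitran, and V. Tarokh, ``Performance bounds for bi-directional coded cooperation protocols,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008; arXiv:cs/0703017.

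\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{MaW} N. C. Martins and T. Weissman, ``Coding for additive white noise channels with feedback corrupted by quantization or bounded noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.

\bibitem{MW} N. Merhav and T. Weissman, ``Coding for the feedback Gel'fand--Pinsker channel and the feedforward Wyner--Ziv source,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{NCL} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Capacity of the Gaussian two-way relay channel to within $\frac12$ bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010; arXiv:0902.2438.

\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{OSBB} T. J. Oechtering, C. Schnurr, I. Bjelakovi\'c, and H. Boche, ``Broadcast capacity region of two-phase bidirectional relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.

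\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer, ``On compute-and-forward with feedback,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2015.

\bibitem{Ozarow} L. H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.

\bibitem{RW} B. Rankov and A. Wittneben, ``Achievable rate regions for the two-way relay channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2006.

\bibitem{SK} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback, Part I,'' and J. P. M. Schalkwijk, ``Part II,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.

\bibitem{SGG} C. Suh, N. Goela, and M. Gastpar, ``Approximate feedback capacity of the Gaussian multicast channel,'' arXiv:1205.4168, 2012.

\bibitem{WNPS} M. P. Wilson, K. Narayanan, H. D. Pfister, and A. Sprintson, ``Joint physical layer coding and network coding for bidirectional relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

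\bibitem{WBO} X. Wu, L. P. Barnes, and A. \"Ozg\"ur, ``The capacity of the relay channel: Solution to Cover's problem in the Gaussian case,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.

\bibitem{ZF} R. Zamir and M. Feder, ``On universal quantization by randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol. 38, 1992.

\end{thebibliography}
\end{document}
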